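\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cut}{\mathrm{CUT}}
\newcommand{\xor}{\mathrm{XOR}}
\newcommand{\GM}{\mathrm{GLOBAL}}
\newcommand{\Sout}{S_{\mathrm{out}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{\bf Computing approximate pure Nash equilibria in cut games\\
via threshold rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caragiannis and Jiang (STOC 2023) showed that $2.7371$-approximate pure Nash equilibria of cut games can be computed in randomized polynomial time. Their algorithm solves semidefinite programs, rotates the resulting vectors, and rounds them with random hyperplanes; one of the inequalities in its analysis is verified numerically. We give a short and elementary proof of their result. We replace the semidefinite program by a single quadratic form, whose sign is tested by Gaussian elimination, and we round by thresholding, as in the proof of Cheeger's inequality. The analysis of the rounding amounts to completing one square. The resulting algorithm is deterministic and has the better approximation guarantee $23/9+\varepsilon$, where $23/9\approx 2.5556$.
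\end{abstract}

\section{Introduction}
In a cut game, the nodes of an edge-weighted graph are players. Each of them picks one of two sides and earns the total weight of her edges to the opposite side. The pure Nash equilibria of the game are the cuts whose weight cannot be increased by moving one node. So, equilibria always exist, but finding one is PLS-hard~\cite{SY91}. It is therefore natural to ask for a $p$-approximate equilibrium, in which switching sides multiplies no player's utility by more than $p$.

Bhalgat, Chakraborty, and Khanna~\cite{BCK10} achieved $p=3+\varepsilon$ in polynomial time. The only improvement we know of is the main theorem of Caragiannis and Jiang~\cite{CJ23}. For every $\varepsilon\in(0,1/4]$ and every $n$-player cut game, they compute a $(\rho+\varepsilon)$-approximate equilibrium in time $\mathrm{poly}(n,1/\varepsilon)$ with probability at least $1-1/n$, where $\rho=\frac{1+2\sqrt{13}}{3}\approx 2.7371$. Their key idea is to allow \emph{global moves}, in which many players switch sides at once. These are found by semidefinite programming, followed by a rotation of the vectors and repeated hyperplane rounding. The analysis rests on two trigonometric inequalities about triples of unit vectors. One of them is proved for coplanar triples and checked by numerical computation in general.

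\paragraph{Our results and techniques.}
We obtain this result by a simpler algorithm, with a proof that can be checked entirely by hand. The algorithm is deterministic and computes a $(23/9+\varepsilon)$-approximate equilibrium in polynomial time. Since $23/9<\rho$, it provides all the guarantees stated above. There are two simplifications.

The first concerns global moves. To every state we attach a quadratic form with one real variable per player. If the form is positive at some vector, then the players on one side of some threshold can increase the weight of the cut by switching together. If it is nowhere positive, then evaluating it at the indicator vector of a set of players limits what this set can gain. Gaussian elimination tells the two cases apart exactly. Thus, we need no semidefinite program, no trigonometry, and no estimate of failure probabilities.

The second concerns the analysis of the sequence of moves. The papers~\cite{CFG17,CJ23} compare the gain of a set of players with its current contribution to the cut, which changes as players move. In~\cite{CJ23}, this leads to three linear inequalities among eight classes of edges. We compare the gain with the total weighted degree of the set, which is additive and does not depend on the state. Correctness and running time then both follow from the single line~(\ref{eq:sandwich}).

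\paragraph{Related work.}
The outer structure of our algorithm is not new. Grouping the players into blocks, and letting two consecutive blocks move at a time under different thresholds, is a method of Caragiannis, Fanelli, Gravin, and Skopalik~\cite{CFGS11} for congestion games. Caragiannis, Fanelli, and Gravin~\cite{CFG17} adapted it to constraint satisfaction games, which include cut games; our Lemma~\ref{lem:phase} is a version of their key lemma. From~\cite{CJ23} we take the idea of a relaxation that either yields a global move or certifies that no set of players gains much. Our quadratic form is modeled on their objective function.

Rounding a real vector by comparing its squared coordinates with a uniform threshold is the classical device behind Cheeger's inequality for graphs~\cite{A86}. Trevisan~\cite{T12} used it to beat the factor $1/2$ for MAX-CUT without solving the semidefinite program of Goemans and Williamson~\cite{GW95}, and we make the analogous substitution for equilibria. The analysis in~\cite{CJ23} points in this direction too: its rotation function, which comes from Feige and Goemans~\cite{FG95}, essentially squares small angles, and its coplanar case uses a weighted AM--GM inequality, as we do.

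\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} describes the algorithm and states Theorem~\ref{thm:main}. We analyze global moves in Section~\ref{sec:global} and deduce the theorem in Section~\ref{sec:proof}. The two rounding inequalities are proved in Section~\ref{sec:rounding}, and Section~\ref{sec:open} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}
A \emph{cut game} is given by a graph $(\N,E)$ without loops, whose $n$ nodes are the players, and a rational weight $w_{jk}\geq 0$ for every edge $(j,k)$. A \emph{state} $S$ assigns one of two sides to every player. Let $\cut(S)$ be the set of edges that join opposite sides. The \emph{potential} $\Phi(S)$ is the weight of $\cut(S)$, and the \emph{utility} $u_j(S)$ is the weight of the edges of $\cut(S)$ incident to $j$. We write $U_j$ for the weight of all edges incident to $j$ and call $U(R)=\sum_{j\in R}U_j$ the \emph{volume} of a set $R\subseteq\N$. A player with $U_j=0$ cannot improve and affects nobody, so we assume that $U_j>0$ for all $j$.

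To \emph{flip} a set $R$ is to switch the sides of all its members; this turns $S$ into a state denoted by $S\oplus R$. We abbreviate $\{j\}$ to $j$. For $p\geq1$, a state $S$ is a \emph{$p$-approximate (pure Nash) equilibrium} if $u_j(S\oplus j)\leq p\cdot u_j(S)$ for every player $j$.

The \emph{gain} of $R$ at $S$ is $g_S(R)=\Phi(S\oplus R)-\Phi(S)$. Let $\partial R$ be the set of edges with exactly one endpoint in $R$. These are the edges that enter or leave the cut when $R$ is flipped, so
\begin{equation}\label{eq:gain}
g_S(R)=\sum_{(j,k)\in\partial R\setminus\cut(S)}w_{jk}-\sum_{(j,k)\in\partial R\cap\cut(S)}w_{jk}.
\end{equation}
We use two standard facts, whose proofs are included in the appendix.

\begin{claim}\label{claim:basic}
For every state $S$ and every $R\subseteq\N$, the following hold.
\begin{enumerate}
\item[(a)] $g_S(R)\leq U(R)$.
\item[(b)] $g_{S\oplus R}(j)\leq g_S(j)+2U(R)$ for every $j\notin R$.
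\item[(c)] If $\gamma\in[0,1)$ and $g_S(j)\leq\gamma U_j$ for all $j$, then $S$ is a $\frac{1+\gamma}{1-\gamma}$-approximate equilibrium.
\end{enumerate}
\end{claim}

\begin{claim}\label{claim:gauss}
Given a rational quadratic form $Q$ in at most $n$ variables, Gaussian elimination either finds a rational vector $z$ with $Q(z)>0$ or establishes that $Q(z)\leq0$ for all real $z$. It uses $\bigO(n^3)$ arithmetic operations on numbers of polynomial length.
\end{claim}

\section{The algorithm}\label{sec:alg}
Given $\varepsilon\in(0,1/4]$, which we may take to be rational, set
\[
\delta=\frac{\varepsilon}{24},\qquad c=\frac{7}{16}+\delta,\qquad \Delta=\frac{4n}{\delta^2}.
\]
Partition the players greedily into non-empty \emph{blocks} $B_1,\dots,B_m$: among the players outside $B_1\cup\dots\cup B_{i-1}$, let $W_i$ be the largest value of $U_j$, and let $B_i$ consist of those with $U_j>W_i/\Delta$. Hence, $m\leq n$ and $W_{i+1}\leq W_i/\Delta$ for $i<m$. We also set $B_0=\emptyset$.

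Algorithm~\ref{alg:main} has one phase per block. In phase $i$, the players of $B_{i-1}$ are flipped one at a time, and only when their gain is high, while subsets of $B_i$ are flipped as proposed by the routine $\GM()$.

\begin{algorithm}[ht]
\caption{Computing an approximate equilibrium}\label{alg:main}
{\bf Input:} A cut game with blocks $B_1,\dots,B_m$\\
{\bf Output:} A state $\Sout$
\begin{algorithmic}[1]
\STATE $S\leftarrow$ any state;
\FOR{phase $i\leftarrow1$ to $m$}
\REPEAT
\STATE {\bf if} some $j\in B_{i-1}$ has $g_S(j)>(c+\delta)U_j$ {\bf then} $R\leftarrow\{j\}$ {\bf else} $R\leftarrow\GM(S,B_i)$;
\STATE $S\leftarrow S\oplus R$;
\UNTIL{$R=\emptyset$}
\ENDFOR
\RETURN $\Sout\leftarrow S$;
\end{algorithmic}
\end{algorithm}

The routine $\GM()$, given as Algorithm~\ref{alg:global}, first tries single players. If none of them gains enough, it applies Claim~\ref{claim:gauss} to the quadratic form
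\[
Q_S(z)=\sum_{(j,k)\in E\setminus\cut(S)}\!\!w_{jk}(z_j-z_k)^2
-\sum_{(j,k)\in\cut(S)}\!\!w_{jk}\Bigl(3(z_j-z_k)^2+\tfrac13(z_j+z_k)^2\Bigr)
-2\delta\sum_{j\in\N}U_jz_j^2,
\]
with the variables outside the given block fixed to zero. The \emph{threshold sets} of a vector $z\in\R^{\N}$ are the sets $\{k:z_k/z_j\geq1\}$, one for each $j$ with $z_j\neq0$. There are at most $n$ of them, and each is a non-empty subset of the support of $z$.

\begin{algorithm}[ht]
\caption{The routine $\GM()$}\label{alg:global}
{\bf Input:} A state $S$ and a set $B\subseteq\N$\\
{\bf Output:} A subset of $B$
\begin{algorithmic}[1]
\STATE {\bf if} some $j\in B$ has $g_S(j)>\delta U_j$ {\bf then return} $\{j\}$;
\IF{some vector $z$ supported on $B$ has $Q_S(z)>0$}
\RETURN a threshold set $R$ of $z$ that maximizes $g_S(R)-\delta U(R)$;
\ENDIF
\RETURN $\emptyset$;
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
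For every $\varepsilon\in(0,1/4]$ and every cut game with $n$ players, the deterministic Algorithm~\ref{alg:main} returns a $(23/9+\varepsilon)$-approximate pure Nash equilibrium, and hence a $\bigl(\frac{1+2\sqrt{13}}{3}+\varepsilon\bigr)$-approximate one. It performs $\bigO(n^5/\varepsilon^4)$ arithmetic operations on numbers whose length is polynomial in that of the input.
\end{theorem}

\section{Properties of global moves}\label{sec:global}
We show that an empty answer of $\GM()$ bounds the gain of every subset of the block, and that any other answer makes progress.

\begin{lemma}\label{lem:stable}
If $\GM(S,B)$ returns $\emptyset$, then $g_S(R)\leq c\cdot U(R)$ for every $R\subseteq B$.
\end{lemma}

\begin{proof}
Let $x$ be the weight of $\partial R\setminus\cut(S)$, let $y$ be the weight of $\partial R\cap\cut(S)$, and let $a$ be the weight of the edges of $\cut(S)$ with both endpoints in $R$. Then $g_S(R)=x-y$ and $x+y+2a\leq U(R)$. Since both tests of the routine failed, we have $\sum_{j\in R}g_S(j)\leq\delta U(R)$, and $Q_S$ is non-positive at the indicator vector of $R$. These two facts give, respectively,
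\[
x-y-2a\leq\delta U(R)\qquad\text{and}\qquad x-\tfrac{10}{3}y-\tfrac43a\leq2\delta U(R).
\]
In the first inequality, we have dropped the non-negative contribution of the uncut edges inside $R$. Three times the first inequality plus six times the second is $9x-23y-14a\leq15\delta U(R)$. Therefore,
\[
16\,g_S(R)=7(x+y+2a)+(9x-23y-14a)\leq(7+15\delta)\,U(R)\leq16c\cdot U(R).\qedhere
\]
\end{proof}

To analyze the threshold sets of a vector $z$, let $I_j$ be the open interval between $0$ and $z_j|z_j|$. It has length $z_j^2$. Let $\xor(j,k)$ be the total length of the symmetric difference of $I_j$ and $I_k$. The following bounds, proved in Section~\ref{sec:rounding}, explain the choice of $Q_S$.

\begin{lemma}\label{lem:xor}
For all real $z_j$ and $z_k$,
\[
(z_j-z_k)^2\leq2\,\xor(j,k)\leq3(z_j-z_k)^2+\tfrac13(z_j+z_k)^2.
\]
\end{lemma}

\begin{lemma}\label{lem:progress}
If $\GM(S,B)$ returns a non-empty set $R$, then $g_S(R)>\delta U(R)$.
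\end{lemma}

\begin{proof}
This is immediate if the first test succeeds, so suppose that the routine finds a vector $z$ with $Q_S(z)>0$. For $t\in\R$, let $L_t=\{j:t\in I_j\}$. An edge $(j,k)$ belongs to $\partial L_t$ exactly when $t$ lies in the symmetric difference of $I_j$ and $I_k$. By~(\ref{eq:gain}) and Lemma~\ref{lem:xor},
\begin{align*}
&\int_{-\infty}^{\infty}\bigl(g_S(L_t)-\delta U(L_t)\bigr)\,dt\\
&\quad=\sum_{(j,k)\in E\setminus\cut(S)}\!\!w_{jk}\,\xor(j,k)-\sum_{(j,k)\in\cut(S)}\!\!w_{jk}\,\xor(j,k)-\delta\sum_{j\in\N}U_jz_j^2
\;\geq\;\tfrac12Q_S(z)\;>\;0.
\end{align*}
So, $g_S(L_t)>\delta U(L_t)$ for some $t$, and in particular $L_t\neq\emptyset$. If $j$ minimizes $|z_j|$ over $L_t$, then $L_t=\{k:z_k/z_j\geq1\}$. Thus, $L_t$ is among the threshold sets over which the routine maximizes.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By the rule for the players of $B_{i-1}$ and by Lemma~\ref{lem:progress}, whenever Algorithm~\ref{alg:main} flips a non-empty set $R$, the potential grows by more than $\delta U(R)$. As there are finitely many states, every phase ends. Let $S^0$ be the initial state and $S^i$ the state after phase $i$. The stopping condition and Lemma~\ref{lem:stable} give, for $i=1,\dots,m$,
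\begin{align}
g_{S^i}(j)&\leq(c+\delta)U_j &&\text{for every } j\in B_{i-1},\label{eq:heavy}\\
g_{S^i}(R)&\leq c\cdot U(R) &&\text{for every } R\subseteq B_i.\label{eq:light}
\end{align}
Let $H_i$ be the set of players of $B_{i-1}$ whose sides differ in $S^{i-1}$ and $S^i$. The gap between $c$ and $c+\delta$ forces this set to have small volume.

\begin{lemma}\label{lem:phase}
For every phase $i$, both $U(H_i)$ and $\Phi(S^i)-\Phi(S^{i-1})$ are at most $U(B_i)/\delta$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:sandwich}
(c+\delta)\cdot U(H_i)\;\leq\;\Phi(S^i)-\Phi(S^{i-1})\;\leq\;c\cdot U(H_i)+U(B_i).
\end{equation}
The left inequality holds because no flip decreases the potential, and every $j\in H_i$ is flipped on her own at least once during the phase, with gain above $(c+\delta)U_j$. For the right one, note that $S^i$ can also be reached from $S^{i-1}$ by flipping first $H_i$ and then a subset of $B_i$. The first flip gains at most $c\cdot U(H_i)$, by~(\ref{eq:light}) for phase $i-1$ (if $i=1$, then $H_i$ is empty). The second gains at most $U(B_i)$, by Claim~\ref{claim:basic}(a).

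Comparing the two ends of~(\ref{eq:sandwich}) gives $U(H_i)\leq U(B_i)/\delta$. Its right end is then at most $(c+\delta)U(B_i)/\delta\leq U(B_i)/\delta$.
\end{proof}

The bound on the volume yields the approximation guarantee, and the bound on the potential yields the running time.

\begin{lemma}\label{lem:equilibrium}
The output $\Sout=S^m$ is a $(23/9+\varepsilon)$-approximate equilibrium.
\end{lemma}

\begin{proof}
We show that $g_{S^m}(j)\leq(c+2\delta)U_j$ for every player $j$. For the players of $B_{m-1}$ and $B_m$, this follows from~(\ref{eq:heavy}) and~(\ref{eq:light}) for phase $m$. So, let $j\in B_i$ with $i\leq m-2$, and note that $U_j>W_{i+1}\geq\Delta W_{i+2}$.

Let $D$ be the set of players whose sides differ in $S^{i+1}$ and $S^m$. After phase $i+1$, the players of $B_1,\dots,B_i$ never move, and those of $B_{i+1}$ move only in phase $i+2$. Hence, $D\subseteq H_{i+2}\cup B_{i+2}\cup\dots\cup B_m$, and Lemma~\ref{lem:phase} gives
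\[
U(D)\leq\frac{nW_{i+2}}{\delta}+nW_{i+2}\leq\frac{2nW_{i+2}}{\delta}=\frac{\delta}{2}\cdot\Delta W_{i+2}\leq\frac{\delta}{2}\cdot U_j.
\]
By Claim~\ref{claim:basic}(b) and by~(\ref{eq:heavy}) for phase $i+1$, we get $g_{S^m}(j)\leq g_{S^{i+1}}(j)+2U(D)\leq(c+2\delta)U_j$.

Now Claim~\ref{claim:basic}(c), with $\gamma=c+2\delta=\frac{7+2\varepsilon}{16}$, gives the approximation factor
\[
\frac{23+2\varepsilon}{9-2\varepsilon}=\frac{23}{9}+\frac{64\varepsilon}{81-18\varepsilon}\leq\frac{23}{9}+\varepsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} flips a non-empty set at most $4n^2/\delta^4$ times.
\end{lemma}

\begin{proof}
Every player of $B_{i-1}\cup B_i$ has $U_j>W_i/\Delta$, so every such flip in phase $i$ gains more than $\delta W_i/\Delta$. By Lemma~\ref{lem:phase}, the whole phase gains at most $|B_i|W_i/\delta$. It therefore contains at most $|B_i|\Delta/\delta^2$ such flips, and these bounds sum to $n\Delta/\delta^2=4n^2/\delta^4$.
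\end{proof}

Counting also the last iteration of each phase, the inner loop is executed $\bigO(n^2/\varepsilon^4)$ times. An iteration computes the gains of $\bigO(n)$ sets and uses Claim~\ref{claim:gauss} at most once, so it takes $\bigO(n^3)$ operations on numbers of polynomial length. Only the state changes from one iteration to the next, so these lengths do not accumulate. Together with Lemma~\ref{lem:equilibrium}, this proves Theorem~\ref{thm:main}.\qed

\section{Properties of threshold rounding}\label{sec:rounding}
It remains to prove Lemma~\ref{lem:xor}. Put $d=|z_j-z_k|$ and $s=|z_j+z_k|$; we must show that $d^2\leq2\,\xor(j,k)\leq3d^2+s^2/3$.

If $z_jz_k\geq0$, then $d\leq s$ and one of the intervals $I_j,I_k$ contains the other. So, $2\,\xor(j,k)=2|z_j^2-z_k^2|=2ds$. This is at least $d^2$, and it is at most $3d^2+s^2/3$ because $(3d-s)^2\geq0$.

If $z_jz_k<0$, then $s\leq d$ and the intervals are disjoint. So, $2\,\xor(j,k)=2(z_j^2+z_k^2)=d^2+s^2$, which lies between $d^2$ and $2d^2$.\qed

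\section{Extensions and open problems}\label{sec:open}
As in~\cite{CJ23}, the result extends to party affiliation games, where some edges reward their endpoints for being on the same side instead. It suffices to let $\cut(S)$ denote the set of edges that reward their endpoints in $S$. The only property of $\cut(S)$ we have used is that flipping $R$ changes the membership of exactly the edges in $\partial R$, and this remains true.

Our argument also gives an elementary explanation of the constant $\rho=\frac{1+2\sqrt{13}}{3}$. Lemma~\ref{lem:xor} holds, with the same proof, when the coefficients $3$ and $1/3$ are replaced by $\lambda$ and $1/\lambda$ for any $\lambda\geq2$. For $\lambda=\frac{1+\sqrt{13}}{2}$, we have $\lambda+1/\lambda=\rho$ and $4/\lambda=\rho-1$. In the notation of Lemma~\ref{lem:stable}, non-positivity of the corresponding form gives $x-\rho y-(\rho-1)a\leq2\delta U(R)$, and hence $g_S(R)\leq\frac{\rho-1+4\delta}{\rho+1}\,U(R)$. As $\delta\to0$, this corresponds to the factor $\rho$ in Claim~\ref{claim:basic}(c). So, the quadratic form alone matches the bound of~\cite{CJ23}, and the improvement to $23/9$ comes from also using the inequality for single players.

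We have chosen $\lambda=3$ to keep the arithmetic simple. We leave open whether an equally simple routine can reach the factor $2$. More generally, how small can the constant $c$ of Lemma~\ref{lem:stable} be for a polynomial-time routine that also satisfies Lemma~\ref{lem:progress}?

\begin{thebibliography}{10}

\bibitem{A86}
N.~Alon.
Eigenvalues and expanders.
{\em Combinatorica}, 6(2):83--96, 1986.

\bibitem{BCK10}
A.~Bhalgat, T.~Chakraborty, and S.~Khanna.
Approximating pure Nash equilibrium in cut, party affiliation, and satisfiability games.
In {\em Proceedings of the 11th ACM Conference on Electronic Commerce (EC)}, 2010.

\bibitem{CFG17}
I.~Caragiannis, A.~Fanelli, and N.~Gravin.
Short sequences of improvement moves lead to approximate equilibria in constraint satisfaction games.
{\em Algorithmica}, 77(4):1143--1158, 2017. arXiv:1402.3450.

\bibitem{CFGS11}
I.~Caragiannis, A.~Fanelli, N.~Gravin, and A.~Skopalik.
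Efficient computation of approximate pure Nash equilibria in congestion games.
In {\em Proceedings of the 52nd IEEE Symposium on Foundations of Computer Science (FOCS)}, 2011. arXiv:1104.2690.

\bibitem{CJ23}
I.~Caragiannis and Z.~Jiang.
Computing better approximate pure Nash equilibria in cut games via semidefinite programming.
In {\em Proceedings of the 55th ACM Symposium on Theory of Computing (STOC)}, 2023. arXiv:2211.04117.

\bibitem{E67}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
{\em Journal of Research of the National Bureau of Standards}, 71B(4):241--245, 1967.

\bibitem{FG95}
U.~Feige and M.~X. Goemans.
Approximating the value of two prover proof systems, with applications to MAX 2SAT and MAX DICUT.
In {\em Proceedings of the 3rd Israel Symposium on Theory of Computing and Systems (ISTCS)}, 1995.

\bibitem{GW95}
M.~X. Goemans and D.~P. Williamson.
Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming.
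{\em Journal of the ACM}, 42(6):1115--1145, 1995.

\bibitem{SY91}
A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
{\em SIAM Journal on Computing}, 20(1):56--87, 1991.

\bibitem{T12}
L.~Trevisan.
Max Cut and the smallest eigenvalue.
{\em SIAM Journal on Computing}, 41(6):1769--1786, 2012. arXiv:0806.1978.

\end{thebibliography}

\appendix
\section{Omitted proofs}
\paragraph{Proof of Claim~\ref{claim:basic}.}
The weight of $\partial R$ is at most $U(R)$, so (a) follows from~(\ref{eq:gain}). For (b), flipping $R$ affects the expression~(\ref{eq:gain}) for the gain of $j$ only by reversing the signs of the edges between $j$ and $R$, whose total weight is at most $U(R)$. For (c), the utilities $u_j(S\oplus j)$ and $u_j(S)$ have sum $U_j$ and difference $g_S(j)$. Hence, $g_S(j)\leq\gamma U_j$ is equivalent to $(1-\gamma)\,u_j(S\oplus j)\leq(1+\gamma)\,u_j(S)$.\qed

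\paragraph{Proof of Claim~\ref{claim:gauss}.}
Write $Q(z)=z^{\top}Mz$ with $M$ symmetric, and let $e_k$ be the $k$-th unit vector. A form with no variables takes no positive value. Otherwise, there are four cases.
\begin{itemize}
\item If $M_{11}>0$, return $e_1$.
\item If $M_{11}=0$ and $M_{1k}\neq0$ for some $k$, return $z=\frac{1-M_{kk}}{2M_{1k}}e_1+e_k$, for which $Q(z)=1$.
\item If the first row of $M$ is zero, set $z_1=0$ and recurse on the other variables.
\item If $M_{11}<0$, write $Q(z)=M_{11}\bigl(z_1+\sum_{k>1}M_{1k}z_k/M_{11}\bigr)^2+Q'(z_2,z_3,\dots)$ and recurse on $Q'$. If $Q'$ is nowhere positive, then neither is $Q$. Otherwise, extend the vector found for $Q'$ by the value of $z_1$ that makes the square vanish.
\end{itemize}
There are at most $n$ steps, each taking $\bigO(n^2)$ operations. As always in Gaussian elimination, the entries of the intermediate matrices are ratios of minors of the original matrix, and so have polynomial length~\cite{E67}. Finally, let $P$ be the set of variables eliminated by the fourth case. Given the other coordinates, their values solve the system $(Mz)_j=0$, $j\in P$, for the original matrix $M$. This system is non-singular, since its determinant is the product of the pivots. By Cramer's rule, these values have polynomial length too.\qed

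\end{document}
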